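\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\J}{\mathcal J}
\newcommand{\M}{\mathcal M}
\newcommand{\Os}{\mathcal O}
\newcommand{\F}{\mathcal F_k}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Dunkl wave front sets and absence of diffraction]{Dunkl wave front sets and absence of diffraction for Calogero--Moser type wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
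We prove that waves are not diffracted at the corners of a Coxeter chamber carrying inverse square potentials on its walls. A singularity which hits a corner of any codimension leaves it along exactly one ray, with the same Sobolev regularity, and the wave kernel is singular precisely on the reflected geodesics. This holds for every reflection group, every nonnegative multiplicity and every smooth invariant metric. It covers the rational, trigonometric, hyperbolic and elliptic Calogero--Moser operators. For the proof we construct a wave front set adapted to Dunkl operators, show that it is independent of coordinates, and establish microlocal elliptic regularity and the Duistermaat--H\"ormander theorem for Dunkl operators with variable coefficients.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

Let $M$ be a complete Riemannian manifold with Laplacian $\Delta$, and let $V$ be a smooth function. By the theorem of Duistermaat--H\"ormander \cite{DH}, the wave front set of a solution of
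\[
(\partial_t^2-\Delta+V)u=0
\]
is a union of lifted geodesics. This is the \emph{law of geometric optics}. It breaks down if the domain has corners, or if $V$ has a singularity of inverse square type. A single ray which hits the singular set then produces, in general, a whole cone of outgoing singular rays. This phenomenon is called \emph{diffraction}, and the following works are the most relevant for us.
\begin{itemize}
\item Reflection at a smooth boundary was described by Melrose--Sj\"ostrand \cite{MS}.
\item Diffraction by cones was analyzed by Cheeger--Taylor \cite{CT} and Melrose--Wunsch \cite{MW}.
\item On manifolds with corners, Lebeau \cite{Le} and Vasy \cite{V1} proved propagation along generalized broken bicharacteristics, which branch at the corners.
\item Melrose--Vasy--Wunsch \cite{MVW} showed that, under a nonfocusing condition, the wave diffracted by a corner is smoother than the incident wave by a finite number of derivatives.
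\item Diffraction by an inverse square potential at a point was studied by Qian \cite{Q}.
\item Inverse square singularities along a smooth boundary without corners were treated, in the setting of anti-de Sitter spaces, by Vasy \cite{V2} and Gannot--Wrochna \cite{GW}.
\end{itemize}

Both sources of diffraction are present in the \emph{Calogero--Moser operator}
\begin{equation}\label{CM}
-\Delta+\sum_{\alpha\in R_+}k(\alpha)(k(\alpha)-1)\frac{|\alpha|^2}{\ip{\alpha}{x}^2},
\end{equation}
which acts on a Weyl chamber of a root system $R$. For $k\equiv0$ and $k\equiv1$ it is the Neumann and the Dirichlet Laplacian, and the method of images shows that the corners do not diffract. For general $k$ that method is not available. One may ask whether geometric optics nevertheless remains exact, for \eqref{CM} and for its analogues with variable coefficients.

After a conjugation, \eqref{CM} becomes the Dunkl Laplacian acting on invariant functions (see Section \ref{prel} for the notation). For the corresponding wave equation, the domain of dependence, Huygens' principle and well-posedness were studied in \cite{R2,BO,Me}, and for integer multiplicities in \cite{CFV}. Pseudo-differential operators on the line go back to \cite{Da}. The strongest local regularity theorem for arbitrary root systems that we know is the following one of Brennecken, which extends \cite{MT}.

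\begin{thm}\cite{Br}\label{Bre}
Let $p$ be an elliptic polynomial of degree $m$, and let $u$ be a distribution on an invariant open set $\Omega$. Then $p(T)u\in H^s_{k,\mathrm{loc}}(\Omega)$ if and only if $u\in H^{s+m}_{k,\mathrm{loc}}(\Omega)$.
\end{thm}

To our knowledge there has been no wave front set for Dunkl operators, and no theorem on propagation of singularities through intersections of mirrors for general $k$. In this article we provide both, and we answer the above question affirmatively. We work in the following setting.

\begin{defn}\label{mirror}
A \emph{mirror system} $(M,\Gamma,\omega)$ consists of a connected Riemannian manifold $M$, a properly discontinuous group $\Gamma$ of isometries and a $\Gamma$-invariant function $\omega$, with the following property. In normal coordinates $y$ at any point $x$, the stabilizer $\Gamma_x$ is the reflection group of a root system $R_x$ (possibly empty), and
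\[
\omega(y)=(\text{smooth positive function})\cdot\prod_{\alpha\in R_{x,+}}|\ip{\alpha}{y}|^{2k_x(\alpha)}
\]
near $y=0$, for some multiplicity function $k_x\ge0$.
\end{defn}

Let $\Sigma$ be the union of the mirrors, that is, the set of points with nontrivial stabilizer. The quotient $M/\Gamma$ is locally a Weyl chamber, and geodesics of $M$ project to its billiard trajectories. For a smooth real invariant function $V$, put
\[
Lu=-\omega^{-1}\operatorname{div}(\omega\nabla u)+Vu .
\]
Test functions are the smooth invariant functions with compact support modulo $\Gamma$. Invariant distributions are the continuous functionals on them, a function $u$ being identified with $\varphi\mapsto\int_{M/\Gamma}u\varphi\,\omega\,d\mathrm{vol}$. The operator $L$ preserves test functions and acts on invariant distributions by duality. Our main results are as follows.

\begin{thm}\label{main1}
Let $u$ be an invariant distribution on $\R\times M$ with $(\partial_t^2+L)u=0$. Let $c$ be a unit speed geodesic of $M$, fix a sign, and put
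\[
q(t)=\big(t,\,c(t);\,\mp1,\,\pm\dot c(t)^\flat\big)\in T^*(\R\times M).
\]
If $c(t_1),c(t_2)\notin\Sigma$, then for every $s\in\R$,
\[
q(t_1)\in\WF^s(u)\iff q(t_2)\in\WF^s(u),
\]
where $\WF^s$ is the usual Sobolev wave front set. The same is true for the $C^\infty$ wave front set. No assumption is made on the way in which $c$ meets $\Sigma$ between the times $t_1$ and $t_2$.
\end{thm}

\begin{thm}\label{main2}
Assume that $M$ is complete and $V$ is bounded below. Let $\mathcal K(t,x,y)$ be the kernel of $\cos(t\sqrt L)$, where $L$ is the Friedrichs extension from test functions in $L^2(M/\Gamma,\omega\,d\mathrm{vol})$. Then the singular support of $\mathcal K$ in $\R\times M\times M$ is equal to
\[
\mathcal C=\big\{(t,x,y):\ x\in\Gamma\exp_y(tv)\text{ for some unit vector }v\in T_yM\big\}.
\]
In particular, outside $\mathcal C$ the kernel is smooth up to the walls and corners.
\end{thm}

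\begin{rem}
Conjugation by $\omega^{1/2}$ turns $L$ into a Schr\"odinger operator whose potential is $k(k-1)\operatorname{dist}^{-2}$ at each mirror, plus a smooth function. Every invariant potential of this form arises (Proposition \ref{pot}), and $k(k-1)$ takes all values in $[-1/4,\infty)$. For \eqref{CM}, Theorem \ref{main2} says that the singular support is $\bigcup_{g\in G}\{|x-gy|=|t|\}$. By Theorem \ref{main1}, a singularity which reaches the vertex of the chamber with velocity $v$ leaves only with velocity $w_0v$, where $w_0$ is the longest element of $G$.
\end{rem}

The classical proofs use pseudo-differential operators, which are microlocal to all orders. The natural substitute in the Dunkl setting is
\begin{equation}\label{quant}
\Op(a)f(x)=\int_{\R^d}a(x,h\xi)E_k(ix,\xi)\F f(\xi)\,d\mu_k(\xi),\qquad 0<h\le1.
\end{equation}
These operators are microlocal only to first order. Already the second term of the composition formula contains the values of the symbols at the points $(x,\sigma_\alpha\xi)$, see \eqref{second}. Two observations overcome this. First, the nonlocal terms cancel in the commutator of two invariant symbols. Second, localization to all orders is recovered by taking high powers. This leads to the following definition, in which $G$ acts diagonally on $(x,\xi)$.

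\begin{defn}\label{defWF}
Let $u$ be a compactly supported distribution, $s\in\R$, and $z=(x,\xi)$ with $\xi\neq0$. We say that $z\notin\WF^s_k(u)$ if there are an invariant $a\in C_c^\infty(\R^{2d})$ with $a(z)\ne0$ and an integer $N\ge1$ such that
\[
\sum_{j\ge0}\ \sup_{2^{-j-1}<h\le2^{-j}}h^{-2s}\|\Op(a)^Nu\|_{L^2(d\mu_k)}^2<\infty .
\]
A distribution on an invariant open set is first multiplied by an invariant cutoff which does not vanish at $x$. The \emph{Dunkl wave front set} $\WF_k(u)$ is the closure of $\bigcup_s\WF^s_k(u)$ in $\{\xi\ne0\}$.
\end{defn}

Let $\Omega\subset\R^d$ be open and invariant, and put $D_j=-iT_j$. We consider the operators
\begin{equation}\label{P}
P=\sum_{|\beta|=m}a_\beta(x)D^\beta+\sum_{|\beta|<m}\sum_{g\in G}b_{\beta,g}(x)D^\beta g,
\qquad p(x,\xi)=\sum_{|\beta|=m}a_\beta(x)\xi^\beta,
\end{equation}
with coefficients in $C^\infty(\Omega)$. Theorems \ref{main1} and \ref{main2} will be deduced from the next result.

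\begin{thm}\label{DHthm}
Let $u\in\mathcal D'(\Omega)$ and $s\in\R$.
\begin{enumerate}[label=(\roman*)]
\item If $p$ does not vanish on the orbit $Gz$ and $z\notin\WF_k^{s-m}(Pu)$, then $z\notin\WF^s_k(u)$.
\item Let $p$ be real and invariant. An integral curve of the Hamilton field $H_p$ in $\Omega\times(\R^d\setminus0)$ which avoids $\WF_k^{s-m+1}(Pu)$ is either contained in $\WF_k^s(u)$ or disjoint from it.
\end{enumerate}
Both statements also hold for $\WF_k$.
\end{thm}

\begin{rem}
Part (i) extends the regularity assertion of Theorem \ref{Bre} to variable coefficients and makes it microlocal. In part (ii) the curve may pass through any intersection of mirrors, or run inside one. Our method uses that the walls are mirrors and that $k$ is constant along each of them. It says nothing about curved walls, which are allowed in \cite{V1,V2,GW}.
\end{rem}

Section \ref{prel} recalls the required Dunkl theory. In Section \ref{ingr} we construct the operator algebra and derive the basic properties of the wave front set. Theorem \ref{DHthm} is proved in Section \ref{prop}. In Section \ref{geo} we show that the wave front set does not depend on coordinates, and prove Theorems \ref{main1} and \ref{main2}. Throughout, constants are independent of $h$.

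\section{Preliminaries of Dunkl theory}\label{prel}

The facts in this section can be found in \cite{Du,dJ,R1}.

\subsection{Dunkl operators}
Let $R\subset\R^d$ be a reduced root system with positive part $R_+$, normalized by $|\alpha|^2=2$. It may be empty and need not span $\R^d$. The reflections $\sigma_\alpha x=x-\ip{\alpha}{x}\alpha$ generate a finite group $G$, which acts on functions by $gf=f\circ g^{-1}$. The stabilizer of a point is generated by the reflections $\sigma_\alpha$ which fix it. Given a $G$-invariant function $k:R\to[0,\infty)$, set
\[
w_k(x)=\prod_{\alpha\in R_+}|\ip{\alpha}{x}|^{2k(\alpha)},\qquad d\mu_k=c_kw_k\,dx,
\]
where $c_k$ is chosen so that $\int e^{-|x|^2/2}d\mu_k=1$. The \emph{Dunkl operators} are
\[
T_jf=\partial_jf+\sum_{\alpha\in R_+}k(\alpha)\alpha_j\frac{f-\sigma_\alpha f}{\ip{\alpha}{x}} .
\]
The operators $D_j=-iT_j$ commute, are symmetric on $\mathcal S(\R^d)\subset L^2(d\mu_k)$, and satisfy $g\ip{v}{D}g^{-1}=\ip{gv}{D}$. For smooth $\varphi$,
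\begin{equation}\label{leib}
[T_j,\varphi]=\partial_j\varphi+\sum_{\alpha\in R_+}k(\alpha)\alpha_j\frac{\varphi-\sigma_\alpha\varphi}{\ip{\alpha}{x}}\,\sigma_\alpha .
\end{equation}
In particular, for $y,v\in\R^d$ we have $[\ip{v}{D},\ip{y}{x}]=-iC(y,v)$, where
\begin{equation}\label{C}
C(y,v)=\ip{y}{v}+\sum_{\alpha\in R_+}k(\alpha)\ip{\alpha}{y}\ip{\alpha}{v}\,\sigma_\alpha
\end{equation}
is a bounded operator.

\subsection{Dunkl transform and distributions}
The \emph{Dunkl kernel} $E_k$ satisfies $|\partial_x^\beta E_k(ix,\xi)|\le|\xi|^{|\beta|}$ for real $x,\xi$. The \emph{Dunkl transform}
\[
\F f(\xi)=\int f(x)E_k(-ix,\xi)\,d\mu_k(x)
\]
is unitary on $L^2(d\mu_k)$, is an automorphism of $\mathcal S(\R^d)$, commutes with $G$, and turns $D_j$ into multiplication by $\xi_j$. We write $b(D)=\F^{-1}b\F$.

A function $f$ is identified with the distribution $\varphi\mapsto\int f\varphi\,d\mu_k$, and $T_j$ acts on distributions by duality. It does not enlarge invariant supports. Let $H_k^s$ consist of the tempered distributions $u$ with $(1+|\xi|^2)^{s/2}\F u\in L^2(d\mu_k)$. By the bound on $E_k$, every compactly supported distribution lies in some $H_k^s$, and $C_c^\infty\subset\bigcap_sH_k^s\subset C^\infty$.

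\subsection{Semiclassical families}
For $m\in\mathbb Z$ put
\[
\|f\|_{m,h}=\|(1+h^2|\xi|^2)^{m/2}\F f\|_{L^2(d\mu_k)} .
\]
Let $\Os^s$ be the space of families $f=(f_h)_{0<h\le1}$ such that, for some $m\in\mathbb Z$,
\[
\sum_{j\ge0}\ \sup_{2^{-j-1}<h\le2^{-j}}h^{-2s}\|f_h\|_{m,h}^2<\infty .
\]
These spaces decrease with $s$, and $h\Os^s=\Os^{s+1}$. A family is \emph{moderate} if it lies in some $\Os^s$. Every $u\in\bigcup_sH_k^s$, viewed as a constant family, is moderate.

\section{Ingredients for the proof of Theorem \ref{DHthm}}\label{ingr}

\subsection{An algebra of operators}
As in Weyl's functional calculus \cite{An}, we build operators by superposing exponentials. For $y,v\in\R^d$ and $\theta=(\theta',\theta'')\in\R^{2d}$, let
\[
X_y=e^{i\ip{y}{x}},\qquad Y_v=e^{ih\ip{v}{D}},\qquad W_\theta=X_{\theta'}Y_{\theta''}.
\]
Note that $Y_v$ is not a Dunkl translation. These operators are unitary and preserve $\mathcal S(\R^d)$, and $gW_\theta=W_{g\theta}g$. The formula $[e^{iA},Z]=i\int_0^1e^{itA}[A,Z]e^{i(1-t)A}dt$ and \eqref{C} give
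\begin{equation}\label{duh1}
[h\ip{v}{D},X_y]=h\int_0^1X_{ty}\,C(y,v)\,X_{(1-t)y}\,dt
\end{equation}
and, applied once more,
\begin{multline}\label{duh2}
W_\theta W_\eta-W_{\theta+\eta}\\
=ih\int_0^1\!\!\int_0^1X_{\theta'}Y_{r\theta''}X_{t\eta'}\,C(\eta',\theta'')\,X_{(1-t)\eta'}Y_{(1-r)\theta''}Y_{\eta''}\,dr\,dt .
\end{multline}
From \eqref{duh1} we obtain, by induction for $m\ge0$ and by duality for $m<0$,
\begin{equation}\label{Wbound}
\|W_\theta f\|_{m,h}\le C_m(1+|\theta|)^{|m|}\|f\|_{m,h}.
\end{equation}

A family $(\nu_h)$ of complex measures on a Euclidean space is \emph{admissible} if $\sup_h\int(1+|\theta|)^nd|\nu_h|<\infty$ for all $n$. No regularity in $h$ is required. A \emph{word} $\mathsf w(\theta)$, where $\theta=(\theta_1,\dots,\theta_l)$, is a finite product of factors $W_{\theta_i}$, $hD_j$ and $g\in G$. Let $\A$ be the set of finite sums of operator families
\[
\int\mathsf w(\theta)\,d\nu_h(\theta),\qquad(\nu_h)\text{ admissible}.
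\]
This is an algebra, closed under formal adjoints. By \eqref{Wbound}, for each $A\in\A$ there is an $n$ such that $\|Af\|_{m-n,h}\lesssim\|f\|_{m,h}$ for all $m$. Hence $\A\Os^s\subset\Os^s$. We write $A\equiv B$ if $A-B\in h\A$.

Let $\B$ be the algebra of finite sums of families $\xi^\beta\int e^{i\ip{\theta}{z}}d\nu_h(\theta)$, where $z=(x,\xi)$ and $(\nu_h)$ is admissible. For such a symbol, the operator \eqref{quant} is $\int W_\theta(hD)^\beta d\nu_h\in\A$. The algebra $\B$ contains the polynomials in $\xi$, and the bounded families of $C_c^\infty$ functions of $z$, of $x$ alone, or of $\xi$ alone.

\begin{prop}\label{calc}
\begin{enumerate}[label=(\roman*)]
\item Every $A\in\A$ satisfies $A\equiv\sum_{g}\Op(a_g)g$ for some $a_g\in\B$. For $a,b\in\B$,
\begin{gather*}
\Op(a)\Op(b)\equiv\Op(ab),\qquad\Op(a)^*\equiv\Op(\bar a),\\
g\Op(a)=\Op(a\circ g^{-1})g .
\end{gather*}
In particular, $[\Op(a),\A]\subset h\A$ if $a$ is invariant.
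\item Let $a,b$ be bounded families of invariant functions in $C_c^\infty(\R^{2d})$. If $A\equiv\Op(a)$ and $B\equiv\Op(b)$, then
\[
\tfrac ih[A,B]\equiv\Op(H_ab),\qquad H_ab=\nabla_\xi a\cdot\nabla_xb-\nabla_xa\cdot\nabla_\xi b .
\]
\end{enumerate}
\end{prop}

\begin{proof}
(i) Group elements can be moved to the right of a word exactly. Now merge two adjacent exponentials, or move a factor $hD_j$ past an exponential. By \eqref{duh1} and \eqref{duh2}, the word changes by $h$ times a finite sum of integrals of words over $[0,1]$ or $[0,1]^2$. The arguments of the new words are linear in $\theta$ with bounded coefficients, and their scalar factors are polynomials in $\theta$. Multiplication by polynomials and push-forward under such maps preserve admissibility. So the change, integrated against $\nu_h$, lies in $h\A$. Thus every word reduces to the form $W_\theta(hD)^\beta g$, as if $W_\theta$ were $e^{i\ip{\theta}{z}}$ and $hD_j$ were $\xi_j$. All the assertions follow.

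(ii) By the last assertion of (i), we may assume that $A=\Op(a)$ and $B=\Op(b)$. Integrate \eqref{duh2} against the measures representing $a$ and $b$, and apply the above reduction to the right-hand side. The term $\ip{\eta'}{\theta''}$ in \eqref{C} contributes $-ih\Op(\nabla_\xi a\cdot\nabla_xb)$. In the term containing $\sigma=\sigma_\alpha$, move $\sigma$ to the right. The resulting symbol is $ihk(\alpha)$ times
\begin{multline*}
e^{i\ip{\theta'}{x}}e^{i\ip{\eta''}{\sigma\xi}}\Big(\ip{\alpha}{\eta'}\int_0^1e^{i\ip{t\eta'+(1-t)\sigma\eta'}{x}}dt\Big)\\
\times\Big(\ip{\alpha}{\theta''}\int_0^1e^{i\ip{r\theta''+(1-r)\sigma\theta''}{\xi}}dr\Big).
\end{multline*}
Since $\eta'-\sigma\eta'=\ip{\alpha}{\eta'}\alpha$, the first bracket equals
\[
\frac{e^{i\ip{\eta'}{x}}-e^{i\ip{\eta'}{\sigma x}}}{i\ip{\alpha}{x}},
\]
and the second is computed in the same way. Therefore, modulo $h^2\A$,
\begin{multline}\label{second}
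\Op(a)\Op(b)=\Op(ab)-ih\Op(\nabla_\xi a\cdot\nabla_xb)\\
-ih\sum_{\alpha\in R_+}k(\alpha)\Op\big(c_\alpha(a,b)\big)\sigma_\alpha ,
\end{multline}
where
\[
c_\alpha(a,b)=\frac{a(x,\xi)-a(x,\sigma_\alpha\xi)}{\ip{\alpha}{\xi}}\cdot
\frac{b(x,\sigma_\alpha\xi)-b(\sigma_\alpha x,\sigma_\alpha\xi)}{\ip{\alpha}{x}} .
\]
By invariance, $b(\sigma_\alpha x,\sigma_\alpha\xi)=b(x,\xi)$, and likewise for $a$. Hence $c_\alpha(a,b)=c_\alpha(b,a)$, and these terms cancel in the commutator.
\end{proof}

\subsection{Localization by powers of ideals}
For a closed invariant set $K\subset\R^{2d}$, let $\J_K$ be the set of all $A\in\A$ such that $A\equiv\sum_g\Op(a_g)g$ with symbols vanishing outside $K$. By Proposition \ref{calc}, this is a two-sided ideal. Its power $\J_K^N$ is the ideal of finite sums of products of $N$ elements of $\J_K$.

\begin{lem}\label{ideals}
Let $N\ge1$.
\begin{enumerate}[label=(\roman*)]
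\item If $K\cap K'=\emptyset$, then $\J_K^N\J_{K'}^N\subset h^N\A$.
\item Let $a_0,\dots,a_l\in\B$ have sum $1$, with $a_j$ vanishing outside a closed invariant set $K_j$. Then $1=Q_0+\dots+Q_l$ with $Q_j\in\J_{K_j}^N$.
\end{enumerate}
\end{lem}

\begin{proof}
Proposition \ref{calc} gives $\J_K\J_{K'}\subset h\A$. Hence $\J_K^N\J_{K'}^N\subset h\J_K^{N-1}\J_{K'}^{N-1}$, and (i) follows by induction. For (ii), expand $1=(\sum_j\Op(a_j))^{(l+1)N}$. In each monomial some factor $\Op(a_j)$ occurs at least $N$ times, so the monomial lies in $\J_{K_j}^N$.
\end{proof}

\subsection{Wave front sets}
Let $f$ be a moderate family and $z\in\R^{2d}$. We say that $z\notin\WF_h^s(f)$ if $\J_K^Nf\subset\Os^s$ for some $N$ and some closed invariant neighborhood $K$ of $z$. The set $\WF^s_h(f)$ is closed and invariant, and increases with $s$. It is empty if $f\in\Os^s$, and $\WF_h^s(f+f')\subset\WF_h^s(f)\cup\WF_h^s(f')$.

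\begin{lem}\label{basic}
Let $f$ be moderate and $A\in\A$.
\begin{enumerate}[label=(\roman*)]
\item $\WF_h^s(Af)\subset\WF_h^s(f)$.
\item If $K$ is compact, invariant and disjoint from $\WF_h^s(f)$, then $\J_K^Nf\subset\Os^s$ for all large $N$.
\item Let $A\equiv\Op(a)$, where $a$ is independent of $h$ and does not vanish on $Gz$. If $z\notin\WF_h^s(Af)$, then $z\notin\WF_h^s(f)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) holds because $\J_K^N$ is an ideal. For the other parts, choose $N$ so large that $h^Nf\in\Os^s$.

(ii) Cover $K$ by the interiors of finitely many closed invariant sets $K_1,\dots,K_l$ with $\J_{K_j}^Nf\subset\Os^s$, increasing $N$ if necessary. Choose invariant $a_j\in C_c^\infty$, supported in $K_j$, such that $a_0=1-\sum_{j\ge1}a_j$ vanishes near $K$. Put $K_0=\supp a_0$, and take $Q_j$ from Lemma \ref{ideals}(ii). If $B\in\J_K^N$, then $BQ_0\in h^N\A$, while $Q_jf\in\Os^s$ for $j\ge1$. So $Bf\in\Os^s$.

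(iii) Choose $b\in C_c^\infty$ with $ab=1$ near $Gz$. Then $B=1-\Op(b)A$ lies in $\J_{K'}$ for a closed invariant set $K'$ with $z\notin K'$, and
\[
f=\sum_{j<N}B^j\Op(b)Af+B^Nf .
\]
By (i), $z$ is not in the wave front set of the first term. For the second term, apply Lemma \ref{ideals}(i) with a closed invariant neighborhood of $z$ disjoint from $K'$.
\end{proof}

It follows that $z\notin\WF_h^s(f)$ if and only if $\Op(a)^Nf\in\Os^s$ for some $N$ and some invariant $a\in C_c^\infty$ with $a(z)\neq0$. For such $a$ we have $\Op(a)=\Op(a)\psi(hD)$ with a suitable $\psi\in C_c^\infty$. So $\|\Op(a)f\|_{0,h}\lesssim\|f\|_{m,h}$ for every $m$, and after increasing $N$ by one we may use the $L^2$ norm. Thus, for compactly supported $u$,
\[
\WF_k^s(u)=\WF_h^s(u)\cap\{\xi\ne0\}.
\]
This set is conic, since replacing $a(x,\xi)$ by $a(x,\lambda\xi)$ amounts to replacing $h$ by $\lambda h$. By Lemma \ref{basic}(i) and (iii), the choice of the cutoff in Definition \ref{defWF} is immaterial.

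\begin{lem}\label{proj}
Let $u$ be compactly supported. Let $\chi\in C_c^\infty(\R^d)$ and $b\in C^\infty(\R^d)$ be invariant, with $b$ homogeneous of degree $0$ for $|\xi|\ge1$.
\begin{enumerate}[label=(\roman*)]
\item If $b(D)\chi u\in H_k^s$, then $\WF_k^s(u)$ contains no point with $\chi(x)b(\xi)\neq0$ and $|\xi|\ge1$.
\item If $\WF_k^s(u)$ contains no point of $\supp\chi\times\supp b$ with $|\xi|\ge1$, then $b(D)\chi u\in H_k^s$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\psi$ be smooth, radial, positive for $1<|\xi|<4$ and zero elsewhere. By Plancherel's formula, $b(D)\chi u\in H_k^s$ if and only if
\[
f:=\psi(hD)b(D)\chi u=(\psi b)(hD)\chi u\in\Os^s .
\]
So (i) follows from Lemma \ref{basic}(iii) and the conic property.

For (ii), take invariant $\chi_1,\psi_1\in C_c^\infty$, equal to $1$ near $\supp\chi$ and $\supp(\psi b)$ respectively, such that $K=\supp\chi_1\times\supp\psi_1$ avoids $\WF_h^s(u)$. Put $B=\chi_1\psi_1(hD)\in\J_K$. Then
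\[
(1-B)f=(1-\chi_1)(\psi b)(hD)\chi u .
\]
We can write $\chi=\chi\chi_2^N$ and $1-\chi_1=(1-\chi_1)(1-\chi_3)^N$ for all $N$, where $\chi_2,\chi_3\in C_c^\infty$ are invariant and $\chi_2$, $1-\chi_3$ have disjoint supports. By Lemma \ref{ideals}(i), $(1-B)f\in\Os^s$. By Lemma \ref{basic}(ii), $B^Nf\in\Os^s$ for large $N$. Hence $f=B^Nf+\sum_{j<N}B^j(1-B)f\in\Os^s$.
\end{proof}

We record two consequences. For $R=\emptyset$, the lemma says that $\WF_k^s$ is the usual Sobolev wave front set. For general $R$, taking $b=1$, we see that $\WF_k(u)$ has no point over $x$ if and only if $u$ is a smooth function near $Gx$.

\section{Propagation of singularities for Dunkl operators}\label{prop}

We first prove a semiclassical statement. Transporting a cutoff along the flow is a classical device (see \cite[Chapter 12]{Z}). Here it is applied to a high power of the cutoff.

\begin{prop}\label{semi}
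Let $P\in\A$ satisfy $P\equiv\Op(p)$, where $p$ is real, invariant and independent of $h$. Let $f$ be moderate, and let $z:[0,t_0]\to\R^{2d}$ be an integral curve of $H_p$ which avoids $\WF_h^{s+1}(Pf)$. If $z(0)\notin\WF_h^s(f)$, then the whole curve avoids $\WF_h^s(f)$.
\end{prop}

\begin{proof}
Choose a real invariant $\varphi\in C_c^\infty(\R^{2d})$ equal to $1$ near the curve, and a radial $\psi\in C_c^\infty(\R^d)$ with $\psi(\xi)=1$ on $\supp\varphi$. Replace $P$ by $\psi(hD)\Op(\varphi)P$. By Lemma \ref{basic}(i) the hypotheses are preserved, and now $p\in C_c^\infty$. The flow $\Phi_t$ of $H_p$ commutes with $G$.

Since $f$ is moderate, the curve avoids $\WF_h^{s-n}(f)$ for some integer $n$. It therefore suffices to show that if $r\le s$ and the curve avoids $\WF_h^{r-1}(f)$, then it avoids $\WF_h^r(f)$.

Choose an invariant $a\in C_c^\infty$ with $a(z(0))\ne0$, supported in a small neighborhood of $Gz(0)$. We can arrange that $\supp a$ avoids $\WF_h^r(f)$, and that the compact invariant set
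\[
K=\bigcup_{0\le t\le t_0}\Phi_t(\supp a)
\]
lies in $\{\varphi=1\}$ and avoids $\WF_h^{r-1}(f)\cup\WF_h^{r+1}(Pf)$. By Lemma \ref{basic}(ii) there is an $N\geq 2$ such that
\begin{equation}\label{three}
\J_{\supp a}^Nf\subset\Os^r,\qquad\J_K^{N-1}f\subset\Os^{r-1},\qquad\J_K^NPf\subset\Os^{r+1}.
\end{equation}
Put $a_t=a\circ\Phi_{-t}$, so that $\partial_ta_t+H_pa_t=0$, and define
\[
A_t=\psi(hD)\Op(a_t),\qquad Z_t=\partial_tA_t+\tfrac ih[P,A_t],\qquad F(t)=A_t^Nf .
\]
Then
\begin{equation}\label{error}
e(t):=\partial_tF+\tfrac ihPF=\sum_{j=0}^{N-1}A_t^jZ_tA_t^{N-1-j}f+\tfrac ihA_t^NPf .
\end{equation}
The Dunkl transforms of $F(t)$ and $e(t)$ are supported in $\supp\psi(h\,\cdot)$. On such functions all the norms $\|\cdot\|_{m,h}$ are equivalent to the $L^2(d\mu_k)$ norm $\|\cdot\|$, uniformly in $h$.

For each $h$, let $t(h)$ maximize $\|e(t)\|$ on $[0,t_0]$. The symbols $a_t$ and $\partial_ta_t$, evaluated at $t=t(h)$, form bounded families of invariant functions supported in $K$. Proposition \ref{calc} therefore gives $A_{t(h)}\in\J_K$ and $Z_{t(h)}\in h\A$. By \eqref{error} and \eqref{three},
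\[
e(t(h))\in h\J_K^{N-1}f+h^{-1}\J_K^NPf\subset\Os^r .
\]
Since $P-P^*\in h\A$, we have $|\operatorname{Im}(PF,F)|\lesssim h\|F\|^2$. Hence
\[
\frac d{dt}\|F\|^2\le C\|F\|^2+2\|e\|\,\|F\|,
\]
and Gronwall's inequality yields
\[
\sup_{0\le t\le t_0}\|F(t)\|\lesssim\|F(0)\|+\|e(t(h))\| .
\]
By \eqref{three}, $F(0)\in\Os^r$. So $A_t^Nf\in\Os^r$ for every $t$. Finally, $A_t^N\equiv\Op(a_t^N)$ and $a_t(z(t))\neq0$, and Lemma \ref{basic}(iii) gives $z(t)\notin\WF_h^r(f)$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{DHthm}}]
It is enough to consider a point or a compact piece of the curve. Choose real invariant $\chi,\chi_1\in C_c^\infty(\Omega)$, with $\chi=1$ near its projection to $\Omega$ and $\chi_1=1$ near $\supp\chi$. The operator $P_h=h^m\chi P$ belongs to $\A$, and $P_h\equiv\Op(\chi p)$. Since $P$ does not enlarge invariant supports, $P_h\chi_1u=h^m\chi Pu$. Thus, for every $r$,
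\[
\WF_h^r(P_h\chi_1u)=\WF_h^{r-m}(\chi Pu).
\]
Now (i) follows from Lemma \ref{basic}(iii). Part (ii) follows from Proposition \ref{semi}, applied to $P_h$ and to $-P_h$. To obtain the statements for $\WF_k$, apply those for $\WF^s_k$, with all $s$, to all nearby points or curves.
\end{proof}

\section{Proofs of the absence of diffraction}\label{geo}

\subsection{Change of coordinates}
Let $(R,k)$ and $(R',k')$ be two root systems with multiplicities in $\R^d$. Objects attached to the second carry a prime. Let $x_0,x_0'\in\R^d$ have stabilizers $G_0\subset G$ and $G_0'\subset G'$. Let $U$ be a $G_0$-invariant open neighborhood of $x_0$ with $gU\cap U=\emptyset$ for $g\notin G_0$, and let $U'$ be a neighborhood of $x_0'$ of the same kind. Suppose that $\kappa:U\to U'$ is a diffeomorphism with $\kappa(x_0)=x_0'$, and that $\sigma\mapsto\kappa\sigma\kappa^{-1}$ is a multiplicity preserving bijection from the reflections in $G_0$ onto those in $G_0'$. Write $\kappa_*(x,\xi)=(\kappa(x),d\kappa(x)^{-T}\xi)$.

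If $\sigma_\alpha$ corresponds to $\sigma_{\alpha'}$, then $\kappa$ maps one mirror onto the other, so
\begin{equation}\label{ratio}
\ip{\alpha'}{\kappa(x)}/\ip{\alpha}{x}\quad\text{is smooth and nonvanishing on }U.
\end{equation}
The remaining mirrors do not meet $U$ and $U'$. Hence $(w_{k'}\circ\kappa)/w_k$ is smooth and positive, and the map $u\mapsto u\circ\kappa$ extends to distributions.

\begin{prop}\label{chart}
Let $u$ have compact support in $U'$, and let $z=(x_0,\xi)$ with $\xi\ne0$. Then $z\in\WF_k^s(u\circ\kappa)$ if and only if $\kappa_*z\in\WF_{k'}^s(u)$.
\end{prop}

\begin{proof}
For $\chi\in C_c^\infty(U)$, let $S_\chi f=\chi\cdot(f\circ\kappa)$. The first step is the identity
\begin{equation}\label{inter}
D_jS_\chi=\sum_lS_{\chi\partial_j\kappa_l}D_l'+\big(\text{a finite sum of terms }gS_{\tilde\chi}g'\big),
\end{equation}
with $g\in G$, $g'\in G'$ and $\tilde\chi\in C_c^\infty(U)$. It expresses the fact, known from \cite{E}, that the algebra generated by Dunkl operators does not depend on coordinates. To verify it, put $F=f\circ\kappa$. By \eqref{leib}, and because $\sigma_\alpha F=(\sigma_{\alpha'}f)\circ\kappa$ for $\sigma_\alpha\in G_0$, the following holds up to terms $gS_{\tilde\chi}g'f$:
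\begin{align*}
T_j(\chi F)&=\chi\partial_jF+\chi\sum k(\alpha)\frac{\alpha_j}{\ip{\alpha}{x}}(F-\sigma_\alpha F),\\
\sum_l\chi\,\partial_j\kappa_l\,(T_l'f)\circ\kappa&=\chi\partial_jF+\chi\sum k(\alpha)\frac{\partial_j\ip{\alpha'}{\kappa}}{\ip{\alpha'}{\kappa}}(F-\sigma_\alpha F).
\end{align*}
Both sums on the right run over the $\alpha\in R_+$ with $\sigma_\alpha\in G_0$, since the other roots have denominators that do not vanish on $U$ or $U'$. By \eqref{ratio}, the two fractions differ by a smooth function. This proves \eqref{inter}.

The operator $S_\chi$ is bounded between the $L^2$ spaces, and its adjoint is of the same form. By \eqref{inter}, induction and duality, $\|S_\chi f\|_{m,h}\lesssim\|f\|'_{m,h}$ for all $m\in\mathbb Z$. Let $\M$ be the set of finite sums of families
\[
\int\mathsf w(\theta)\,S_\chi\,\mathsf w'(\theta)\,d\nu_h(\theta),
\]
where $\mathsf w$ and $\mathsf w'$ are words for the two structures, $\chi\in C_c^\infty(U)$, and $(\nu_h)$ is admissible. Then $\A\M\A'\subset\M$, and $\M$ maps $\Os'^s$ into $\Os^s$. In this proof, $\equiv$ means equality modulo $h\M$. The reduction of words in the proof of Proposition \ref{calc}(i) applies on either side of $S_\chi$.

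Let $K$ be compact and $G$-invariant, and let $K'$ be closed and $G'$-invariant, with $\kappa_*(K\cap T^*U)\cap K'=\emptyset$. We claim that
\begin{equation}\label{claim}
\J_K\,\M\,\J'_{K'}\subset h\M .
\end{equation}
Every element of $\J_K\M$ is congruent to a finite sum of terms
\begin{equation}\label{form}
g\Big(\int\Op(a_\theta)\,S_\chi\,X'_yY'_v(hD')^\beta\,d\nu_h(\theta)\Big)g' .
\end{equation}
Here $y$ and $v$ are among the variables $\theta$. The symbols $a_\theta$ are supported in $K$, and each of their derivatives is bounded by a polynomial in $\theta$, uniformly in $h$. Conversely, by Fourier inversion of $a_\theta$, such integrals belong to $\M$.

Let $\tilde\kappa(x)$ and $B(x)$ be compactly supported smooth maps which agree with $\kappa(x)$ and $d\kappa(x)^{-T}$ near $\supp\chi$. Under an integral of the form \eqref{form} we have the rules
\begin{align*}
\Op(a)S_\chi X_y'&\equiv\Op\big(a\,e^{i\ip{y}{\tilde\kappa(x)}}\big)S_\chi,\\
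\Op(a)S_\chi\,h\ip{v}{D'}&\equiv\Op\big(a\,\ip{v}{B(x)\xi}\big)S_\chi,\\
\Op(a)S_\chi Y_v'&\equiv\Op\big(a\,e^{i\ip{v}{B(x)\xi}}\big)S_\chi .
\end{align*}
The first holds because $S_\chi X_y'=e^{i\ip{y}{\tilde\kappa}}S_\chi$. For the second, apply \eqref{inter} with $\chi B_{lj}$ in place of $\chi$, and sum over $j$. For the third, differentiate
\[
\Op\big(a\,e^{it\ip{v}{B(x)\xi}}\big)\,S_\chi\,Y'_{(1-t)v}
\]
in $t$, apply the second rule to the derivative, and integrate over $[0,1]$. Each step preserves the support of the symbol and its polynomial bounds.

By these rules, \eqref{form} is congruent to $g\Op(a)S_\chi g'$, with a bounded family $a$ supported in $K$. They also show that, for $b\in\B'$,
\[
\Op(a)S_\chi\Op'(b)\equiv\Op\big(a\cdot b(\tilde\kappa(x),B(x)\xi)\big)S_\chi .
\]
If $b$ vanishes outside $K'$, the symbol on the right vanishes for $x$ near $\supp\chi$. Writing $S_\chi=\chi_1S_\chi$ with a suitable cutoff $\chi_1$, we see that the right-hand side lies in $h\M$. Since $K'$ is invariant, the factor $g'$ causes no change, and \eqref{claim} follows. By iteration,
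\begin{equation}\label{claimN}
\J_K^N\,\M\,(\J'_{K'})^N\subset h^N\M .
\end{equation}

Now suppose that $z'=\kappa_*z\notin\WF_{k'}^s(u)$. Choose an invariant $b\in C_c^\infty$, equal to $1$ near $G'z'$, whose support avoids $\WF_h^s(u)$. Put $K'=\supp(1-b)$. By Lemmas \ref{ideals} and \ref{basic}, for large $N$ we have $1=Q+Q'$ with $Qu\in\Os'^s$ and $Q'\in(\J'_{K'})^N$. Let $K$ be the $G$-orbit of a small closed ball about $z$. Then $K\cap T^*U$ is the $G_0$-orbit of this ball, so $\kappa_*$ maps it into the complement of $K'$. Choose $\chi$ with $u\circ\kappa=S_\chi u$. For $A\in\J_K^N$ and $N$ large, \eqref{claimN} gives
\[
A(u\circ\kappa)=AS_\chi Qu+AS_\chi Q'u\in\Os^s .
\]
Thus $z\notin\WF_k^s(u\circ\kappa)$. The converse follows by symmetry.
\end{proof}

\subsection{Proofs of the main theorems}
Let $(M,\Gamma,\omega)$ be a mirror system. By a \emph{chart} we mean a small normal ball about a point, with the group $G$ and the multiplicity $k$ given by Definition \ref{mirror}. In a chart, $\omega\,d\mathrm{vol}=\rho\,d\mu_k$ with $\rho$ smooth, positive and invariant. An invariant distribution $u$ on $M$ defines the $G$-invariant distribution
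\[
\varphi\longmapsto u\Big(\sum_{\gamma\in\Gamma}\gamma(\varphi/\rho)\Big)
\]
in the chart, which we again call $u$. For functions this is the restriction.

The sets $\WF_k^s(u)$ computed in different charts agree. Indeed, let $x$ lie in two charts, and let $\varphi$ be a $\Gamma_x$-invariant cutoff supported in a small ball about $x$, with $\varphi(x)\ne0$. In either chart, $\chi=\sum_{g\in G/\Gamma_x}g\varphi$ is invariant and $\chi u=\sum_gg(\varphi u)$. Also, $\varphi u$ is the product of $\chi u$ with a cutoff. By Lemma \ref{basic}(i), $\WF_k^s(\chi u)=\WF_k^s(\varphi u)$. Proposition \ref{chart} applies to $\varphi u$ and the transition map, because the multiplicity of a mirror is determined by the order of vanishing of $\omega$.

We thus obtain $\Gamma$-invariant sets $\WF_\omega^s(u)$ and $\WF_\omega(u)$ in $T^*M\setminus0$. At a point outside $\Sigma$ we may use a chart with $R=\emptyset$. So, by Lemma \ref{proj}, \emph{over $M\setminus\Sigma$ these are the usual wave front sets}. Moreover, the projection of $\WF_\omega(u)$ to $M$ is the singular support of $u$. All this applies equally to the product systems $\R\times M$ and $\R\times M\times M$, with product charts.

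Next we write $L$ in a chart. If a vector field $X$ satisfies $X(gx)=gX(x)$ for all $g\in G$, then
\[
\sum_jT_jX_j=\operatorname{div}X+\sum_{\alpha\in R_+}2k(\alpha)\frac{\ip{\alpha}{X}}{\ip{\alpha}{x}}=w_k^{-1}\operatorname{div}(w_kX),
\]
with the Euclidean divergence. Also $T_j\varphi=\partial_j\varphi$ for invariant $\varphi$. Hence, on invariant functions, $L$ coincides with
\[
\mathcal L=\rho^{-1}\sum_{i,j}D_i\,\rho\,\mathsf g^{ij}D_j+V,
\]
where $(\mathsf g^{ij})$ is the inverse metric. The operator $\mathcal L$ commutes with $G$ and is symmetric with respect to $\rho\,d\mu_k$. So it also coincides with $L$ on invariant distributions. By \eqref{leib}, it is of the form \eqref{P}, with the real invariant principal symbol $|\xi|_{\mathsf g}^2$.

\begin{proof}[{\bf Proof of Theorem \ref{main1}}]
In every chart, $u$ is annihilated by $\partial_t^2+\mathcal L$, whose principal symbol is $-\tau^2+|\xi|^2_{\mathsf g}$. Up to its parametrization, $q(t)$ is an integral curve of the Hamilton field. Cover the part between $t_1$ and $t_2$ by finitely many charts and apply Theorem \ref{DHthm}(ii). It follows that this part is either contained in $\WF_\omega^s(u)$ or disjoint from it, and likewise for $\WF_\omega(u)$. At its endpoints these are the usual wave front sets.
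\end{proof}

The proof shows more: $\WF^s_\omega(u)$ is invariant under the geodesic flow everywhere, including the geodesics which lie inside $\Sigma$.

\begin{proof}[{\bf Proof of Theorem \ref{main2}}]
We first recall finite propagation speed. Let $u=\cos(t\sqrt L)f$ with $f$ a test function. Put $\phi(t,x)=\zeta(t+\operatorname{dist}(x,\Gamma x_0))$, where $\zeta\ge0$ is smooth, nonincreasing and zero for large arguments. Then $\phi$ is invariant, Lipschitz and compactly supported modulo $\Gamma$, so multiplication by $\phi$ preserves the form domain of $L$. Since $\partial_t\phi\le-|\nabla\phi|$, the energy
\[
\mathcal E(t)=\int_{M/\Gamma}\phi\,\big(|\partial_tu|^2+|\nabla u|^2+|u|^2\big)\,\omega\,d\mathrm{vol}
\]
satisfies $\mathcal E'\le C\mathcal E$ for $t\ge0$. As $\mathcal K$ is even in $t$, this gives
\begin{equation}\label{fps}
\supp\mathcal K\subset\{\operatorname{dist}(x,\Gamma y)\le|t|\}.
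\end{equation}

The kernel is a $\Gamma\times\Gamma$-invariant distribution on $\R\times M\times M$, and
\[
(\partial_t^2+L_x)\mathcal K=0=(\partial_t^2+L_y)\mathcal K .
\]
Let $(t,x,y;\tau,\xi,\eta)\in\WF_\omega(\mathcal K)$. By Theorem \ref{DHthm}(i), $\tau^2=|\xi|^2=|\eta|^2$, so none of these vanishes. By Theorem \ref{DHthm}(ii) for the first equation, the whole bicharacteristic through this point lies in $\WF_\omega(\mathcal K)$. Along it $y$ is fixed, and $x$ moves on a unit speed geodesic parametrized by $t$. Since $M$ is complete, we may follow it to $t=0$, where \eqref{fps} shows that it passes through $\Gamma y$. Therefore $(t,x,y)\in\mathcal C$.

Conversely, let $y\notin\Sigma$ and let $v\in T_yM$ be a unit vector. By \eqref{fps}, for short times a wave starting near $y$ stays in a small ball where $\omega$ is smooth and positive. There it solves a wave equation with smooth coefficients. Hadamard's parametrix \cite[Section 17.4]{H} shows that $\mathcal K$ is singular at $(t_0,\exp_y(t_0v),y)$ for small $t_0>0$. Take a point of $\WF_\omega(\mathcal K)$ above it. By the previous paragraph, the associated geodesic meets $\Gamma y$ at time $0$. Since $t_0$ is small, it must be $t\mapsto\exp_y(tv)$. Hence $\mathcal K$ is singular at $(t,\exp_y(tv),y)$ for all $t\in\R$. The singular support is closed and invariant, and $M\setminus\Sigma$ is dense. So the singular support contains all of $\mathcal C$.
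\end{proof}

\subsection{Inverse square potentials}
It remains to translate the results to Schr\"odinger operators. Near a point $x$, let $d_\alpha$ be the signed Riemannian distance to the mirror of $\alpha\in R_{x,+}$.

\begin{prop}\label{pot}
Let $\mathcal V$ be a real invariant function on $M\setminus\Sigma$ such that, near every $x\in M$,
\[
\mathcal V-\sum_{\alpha\in R_{x,+}}k_x(\alpha)(k_x(\alpha)-1)\,d_\alpha^{-2}
\]
extends smoothly. Then $\omega^{-1/2}(-\Delta+\mathcal V)\,\omega^{1/2}=L$ on $M\setminus\Sigma$, for a smooth invariant function $V$ on $M$.
\end{prop}

\begin{proof}
The identity holds with $V=\mathcal V-\omega^{-1/2}\Delta\omega^{1/2}$, and we must show that $V$ is smooth. In a chart, $d_\alpha$ is a smooth positive multiple of $\ip{\alpha}{\cdot}$. Thus $\omega^{1/2}=e^\phi\prod|d_\alpha|^{k(\alpha)}$, with $\phi$ smooth and invariant. Since $|\nabla d_\alpha|=1$, the function $\omega^{-1/2}\Delta\omega^{1/2}$ equals, up to a smooth function,
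\begin{multline*}
\sum_\alpha\frac{k(\alpha)(k(\alpha)-1)}{d_\alpha^2}
+\sum_\alpha k(\alpha)\frac{\Delta d_\alpha+2\nabla\phi\cdot\nabla d_\alpha}{d_\alpha}\\
+\sum_{\alpha\ne\beta}k(\alpha)k(\beta)\frac{\nabla d_\alpha\cdot\nabla d_\beta}{d_\alpha d_\beta}.
\end{multline*}
In the second sum each numerator is odd under $\sigma_\alpha$, so each term is smooth. The third sum is invariant. Its product with $\prod d_\alpha$ is smooth and odd under every reflection, hence vanishes on every mirror, and hence is smoothly divisible by $\prod d_\alpha$. So the third sum is smooth as well.
\end{proof}

For example, let $R$ be a crystallographic root system in $M=\R^d$, not necessarily normalized, and let
\[
\mathcal V(x)=\sum_{\alpha\in R_+}k(\alpha)(k(\alpha)-1)|\alpha|^2\,\wp(\ip{\alpha}{x}),
\]
where $\wp$ is the Weierstrass function with real period $1$ and a purely imaginary second period. Proposition \ref{pot} applies with the affine Weyl group as $\Gamma$ and $\omega=\prod|\sin\pi\ip{\alpha}{x}|^{2k(\alpha)}$. The same data work for $\pi^2\sin^{-2}(\pi\,\cdot)$ in place of $\wp$. For the rational and hyperbolic potentials one takes $\Gamma=G$, with $\omega=w_k$ and $\omega=\prod|\sinh\ip{\alpha}{x}|^{2k(\alpha)}$ respectively. Thus none of the four Calogero--Moser wave equations diffracts, even after a smooth invariant potential is added.

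\end{document}
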